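\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}\newcommand{\cZ}{\mathcal Z}
\newcommand{\sJ}{\mathsf J}\newcommand{\sQ}{\mathsf Q}
\newcommand{\sg}{\mathsf g}\newcommand{\sh}{\mathsf s}
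\newcommand{\cc}{\mathsf c}

\begin{document}
\title{Hydrodynamic Limit beyond Shocks and Clausius Inequality for an Anharmonic Chain with Noise of Fixed Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Keywords:} hydrodynamic limits, isothermal Euler equations, shocks, artificial viscosity, two-block estimate, Clausius inequality.

{\bf AMS Mathematics Subject Classification:} 82C22, 60K35, 35L65

\begin{abstract}
We study a weakly anharmonic Hamiltonian chain under boundary tension, coupled to nearest-neighbour heat baths that conserve stretch and momentum. Neither the Hamiltonian nor the strength of the baths depends on the number of particles. The admissible Hamiltonians include the Fermi--Pasta--Ulam one, modified outside an arbitrarily large ball of the one-particle phase plane. For all initial distributions of extensive entropy and all macroscopic times, the coarse-grained profiles are strongly compact in the hyperbolic scaling. Their limit points are weak solutions of the isothermal Euler system with boundary conditions, and satisfy a local Clausius inequality in mean. The shock regime is thus reached without artificial viscosity. The main step is a two-block estimate, with a polynomial rate, that is valid up to macroscopic distances.
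\end{abstract}

\section{Introduction}

The derivation of Euler equations from a Hamiltonian dynamics with conservative noise is well understood while the solution is smooth \cite{OVY,BEO}. After the first shock, the obstacle is the two-block estimate. In a system of $N$ particles with noise of strength $\sigma$, the method of \cite{GPV} compares blocks only at distances $o(\sqrt{\sigma N})$. To close the equations one must reach distances of order $N$.

For attractive systems with one conservation law, coupling fills this gap \cite{Re,BGRS}. For two conservation laws, Fritz and T\'oth \cite{FT} and Fritz \cite{F11} used stochastic compensated compactness. Marchesani and Olla \cite{MO18,MO} adapted this method to the isothermal chain under boundary tension. They showed that the limit points are weak solutions of the $p$-system which obey the boundary conditions and the Clausius inequality. These results require an \emph{artificial viscosity} $\sqrt N\ll\sigma\ll N$, so the noise overwhelms the mechanical forces at the microscopic level. We know of no derivation past shocks for a nonlinear Hamiltonian chain with $\sigma$ fixed.

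This article gives such a derivation. We keep the heat baths and the boundary forcing of \cite{MO}, and prove the following for every fixed $\sigma>0$, however small:
\begin{itemize}
\item a quantitative two-block estimate holds at all distances up to order $N$;
\item for data of any size and for all times, the limit profiles are weak solutions of the isothermal Euler system;
\item the Clausius inequality holds locally in space and time, in mean.
\end{itemize}

There is a price in the choice of the Hamiltonian. The anharmonicity must be below a threshold, which does not depend on $N$, $\sigma$ or the data. Also, the energy can equal $p^2/2+V(r)$ on any prescribed ball, but it has to be modified at larger amplitudes, so that the two sound modes decouple there. A modification at large velocities was also needed in \cite{OVY}, for another reason. The macroscopic equations are those of the modified energy, and the chain with energy $p^2/2+V(r)$ on the whole plane is not covered. Inside the ball, the coupling between the modes is as strong as their self-interaction. As in \cite{F11,MO}, we do not prove uniqueness of the limit.

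The proof does not use compensated compactness. We control oscillations \emph{along random curves}, one in each space-time cell of size $K$. Revealing such curves costs little entropy, and the total dissipation can spoil local equilibrium along them only in a small fraction of the cells. A compression wave along which local equilibrium persists cannot break, so compression waves must be rare. The influence of the other sound mode on a curve is bounded by a microscopic Clausius inequality in a region with a random boundary. This bounds the oscillation at scale $K$ by a constant times the oscillation at scale $K/L$. Weak anharmonicity allows $L$ to be so large that an induction on scales closes.

Several ideas are borrowed. The rigidity of continuous solutions of a scalar law along characteristics is due to Dafermos \cite{Da}. Extrema of the potential are combined with a single entropy in \cite{DOW}. Curves steered so as to give a sign to a relative entropy flux come from \cite{LV,KV}. Entropy balances for marginals go back to Fritz \cite{F90}.

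\section{The Model and the Main Theorem}

Particle $0$ is pinned, and the force $\bar\tau(t/N)$ acts on particle $N$, where $\bar\tau\in C^1$ and $t$ is the microscopic time. Put $r_i=q_i-q_{i-1}$ and $u_i=(r_i,p_i)$. The Hamiltonian is
\[
\sum_{i=1}^N h(u_i)-\bar\tau q_N,\qquad h(u)=\tfrac12|u|^2+\kappa W(u).
\]
We also use the orthonormal coordinates $a=(r+p)/\sqrt2$ and $b=(r-p)/\sqrt2$, and the notation
\[
\eta=10^{-4},\qquad \nu(s)=(1+|s|)^{-1-\eta},\qquad \mu(s)=(1+|s|)^{-6}.
\]
We assume that $W=U_1(a)+U_2(b)+W_0(a,b)$, with smooth terms such that
\begin{equation}\label{A}
W_0\in C_c^\infty,\qquad U_j'''\in L^1\cap L^\infty,\qquad
W_{aaa}\ge c\nu(a),\quad W_{bbb}\ge c\nu(b)
\end{equation}
for some $c>0$. The next statement is proved in the Appendix. The choice $P(r)=r^3/3$ gives the Fermi--Pasta--Ulam chain.

\begin{prop}\label{example}
Let $P$ be smooth, with $P'''>0$ on $[-R,R]$. There is a $W$ satisfying \eqref{A}, even in $p$, such that $W(r,p)=P(r)$ for $|u|\le R$.
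\end{prop}

We set the temperature equal to one. Any other temperature reduces to this one by a dilation of $u$, which preserves \eqref{A}. Let $g_i=(g_i^r,g_i^p)=\nabla h(u_i)$. In the coordinates $(r,p)$ the dynamics is $du_i=dJ_i-dJ_{i-1}$, where
\begin{align*}
dJ_i&=j_i\,dt+\sqrt{2\sigma}\,d\mathbf w_i,\qquad
j_i=(g_i^p,g_{i+1}^r)+\sigma(g_{i+1}-g_i),\quad 1\le i<N,\\
dJ_0&=\big(0,\ (g_1^r+\sigma g_1^p)dt+\sqrt{2\sigma}\,d\mathbf w_0\big),\\
dJ_N&=\big((g_N^p+\sigma(\bar\tau-g_N^r))dt+\sqrt{2\sigma}\,d\mathbf w_N,\ \bar\tau\,dt\big).
\end{align*}
The $\mathbf w_i$ are independent Brownian motions, scalar for $i=0,N$ and planar otherwise. For $h=p^2/2+V(r)$ this is the dynamics of \cite{MO}.

Normalise $h$ so that $\int e^{-h}=1$. Define the probability measures
$\pi_\theta(du)=e^{\theta\cdot u-h(u)-G(\theta)}du$. The free energy $F$ is the Legendre transform of $G$. The product $\lambda_t^N$ of the measures $\pi_{(\bar\tau(t/N),0)}$ is invariant when the tension is frozen. We write $f_t$ for the density of the law at time $t$ with respect to $\lambda^N_t$, and $H_N(t)=\int f_t\log f_t\,d\lambda_t^N$.

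Let $\sJ$ be the map that exchanges $r$ and $p$, so that $\sJ=\mathrm{diag}(1,-1)$ in the coordinates $(a,b)$. The isothermal Euler system on $\Omega_T=(0,T)\times(0,1)$ is
\begin{equation}\label{euler}
\partial_tu=\partial_x\sJ\nabla F(u),\qquad F_p(u(t,0))=0,\quad F_r(u(t,1))=\bar\tau(t).
\end{equation}
Its smooth solutions satisfy $\partial_tF=\partial_xQ$, where $Q=F_rF_p=\frac12(F_a^2-F_b^2)$.

\begin{defn}
A function $u\in L^2(\Omega_T)$ is a \emph{weak solution} of \eqref{euler} with datum $u_0$ if
\[
\int_0^1\phi(0,x)\cdot u_0\,dx+\iint_{\Omega_T}\big(u\cdot\partial_t\phi-\sJ\nabla F(u)\cdot\partial_x\phi\big)+\int_0^T\phi^p(t,1)\bar\tau\,dt=0
\]
for all $\phi\in C^2(\overline{\Omega}_T;\R^2)$ with $\phi(T,\cdot)=0$ and $\phi^r(\cdot,1)=\phi^p(\cdot,0)=0$.
\end{defn}

We identify a configuration with the function equal to $u_i$ on $(i-1,i]$ and to zero outside $(0,N]$. Fix a smooth even probability density $k$ supported in $[-1,1]$. Put $k_n=n^{-1}k(\cdot/n)$ and $u^n=u*k_n$. A star denotes the choice $n=N^{1/4}$. The empirical profile is
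\[
U_N(t,x)=u^*(Nt,Nx).
\]

\begin{theorem}[Main theorem]\label{main}
Assume \eqref{A}. There is $\kappa_0=\kappa_0(W)>0$ such that the following holds for all fixed $0<\kappa\le\kappa_0$, $\sigma>0$ and $T>0$. Suppose that $H_N(0)=O(N)$ and that $U_N(0,\cdot)$ converges weakly in probability to $u_0\in L^2(0,1)$.

Then the laws of $U_N$ are tight in the strong topology of $L^1(\Omega_T)\cap L^2_{\rm loc}(\Omega_T)$. Every limit point $\mathfrak Q$ is concentrated on weak solutions of \eqref{euler} with datum $u_0$. For every $0\le\varphi\in C_c^1(\Omega_T)$,
\begin{equation}\label{localC}
\E^{\mathfrak Q}\iint\big(F(u)\partial_t\varphi-Q(u)\partial_x\varphi\big)\ge0 .
\end{equation}
If moreover the initial entropy relative to $\pi_0^{\otimes N}$ is $N\int F(u_0)+o(N)$, as in local equilibrium, then for almost every $t$, with $\mathcal L(t)=\int_0^1r(t,x)dx$,
\begin{equation}\label{globalC}
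\E^{\mathfrak Q}\int_0^1\big(F(u(t))-F(u_0)\big)\le
\E^{\mathfrak Q}\Big[\bar\tau(t)\mathcal L(t)-\bar\tau(0)\mathcal L(0)-\int_0^t\bar\tau'\mathcal L\Big].
\end{equation}
\end{theorem}

\begin{theorem}[Two-block estimate]\label{twoblock}
Let $W,\kappa,\sigma,T$ be as above, and suppose that
\begin{equation}\label{L2}
\log\int f_0^2\,d\lambda_0^N=O(N).
\end{equation}
For each compact $\Omega'\subset\Omega_T$ there is $C'$ such that, for all $N$ and all small $s,z$,
\[
\E\iint_{\Omega'}|U_N(t+s,x+z)-U_N(t,x)|^2\,dt\,dx\le C'\big(|s|+|z|+N^{-1}\big)^{\eta/10}.
\]
\end{theorem}

From now on $c$, $C$ and the constants in $O(\cdot)$ depend only on $W$. Constants $C'$ may depend on everything except $N$ and the scale $K$ introduced below. The properties of $F$ that we need are proved in the Appendix.

\begin{prop}\label{free}
For small $\kappa$,
\begin{gather*}
|D^2F-I|+|D^3F|\le C\kappa,\qquad F_{aaa}\ge c\kappa\nu(a),\qquad F_{bbb}\ge c\kappa\nu(b),\\
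|F_{ab}|+|F_{aab}|+|F_{abb}|\le C\kappa\mu(a)\mu(b).
\end{gather*}
\end{prop}

\section{Bounds from Relative Entropy and Dirichlet Forms}

We assume \eqref{L2} until Section \ref{weak}. The diffusion matrix is constant and nondegenerate, and the drift is smooth and globally Lipschitz. So densities are smooth and positive at positive times, and the usual entropy calculus applies.

We use the Bakry--\'Emery theorem \cite{BGL} in the following form. A probability measure on an affine space whose potential has Hessian at least $1/2$ satisfies the logarithmic Sobolev inequality (LSI), the Poincar\'e inequality and Gaussian concentration, with universal constants.

For a law with density $f$ with respect to $\pi_0^{\otimes N}$, put
\[
\mathbf s_i=\nabla_{u_i}\log f,\qquad D_i=\E|\mathbf s_{i+1}-\mathbf s_i|^2 .
\]
By the entropy inequality, $|\int\partial_t\log\lambda^N_t\,d\pi|\le C'(1+H(\pi|\lambda^N_t)/N)$ for every probability $\pi$. Hence, for any initial law,
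\begin{equation}\label{Hdot}
H_N'+\sigma\sum_iD_i\le-\E\,\partial_t\log\lambda_t^N\le C'(1+H_N/N).
\end{equation}

\begin{lem}[Energy estimate]\label{energy}
Every moment of $N^{-1}\sum_i|u_i(t)|^2$ is bounded uniformly in $N$ and $t\le NT$.
\end{lem}
\begin{proof}
Let $q=q(t)>1$, and let $\pi$ be the probability proportional to $f_t^q\lambda_t^N$. The frozen dynamics does not increase $\int f_t^qd\lambda^N_t$. Therefore
\[
\frac d{dt}\log\|f_t\|_q\le C'\frac{q-1}q\Big(1+\frac{H(\pi|\lambda_t^N)}N\Big)+\frac{q'}{q^2}H(\pi|\lambda_t^N).
\]
Choose $q(0)=2$ and $q'=-C'q(q-1)/N$. Then $q$ stays away from $1$ up to time $NT$, and $\|f_t\|_q\le e^{C'N}$. Conclude by H\"older's inequality and the Gaussian tails of $\lambda_t^N$.
\end{proof}

\subsection{Cells and observations}

Fix $\varphi\in C_c^1(\Omega_T)$ with $0\le\varphi\le1$. For random variables $A(t,y)$ indexed by a microscopic base point, write
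\[
\av A=N^{-2}\iint\varphi(t/N,y/N)\,\E A(t,y)\,dt\,dy .
\]
Let $B$ be a large constant and $N^{1/4}\le K\le\varsigma N$. Set
\[
S=BK,\quad M=(N/K)^\eta,\quad\eps=M^{-20},\quad\ell_0=\lceil\eps^{-4}\rceil,\quad\ell=\ell_0^2 .
\]
The \emph{cell} of $(t,y)$ is $[t,t+2S]\times[y-20S,y+20S]$. Within a cell, time is denoted by $s$ and counted from $t$. We take $\varsigma$ so small that the relevant cells stay away from the boundary and that $M$ exceeds any given constant $C'$. Note that $\ell^4\le N^{1/10}$ and $\ell^3K/N\le\eps^2$.

An \emph{observation of size $I$} assigns to each cell a finite sequence of random variables. The $n$-th one is determined by the trajectory up to a deterministic time $s_n$, and the whole sequence takes at most $e^I$ values. Let $D_i^{\rm obs}(s)$ be the form $D_i$ of the conditional law at time $s$, given the variables of this cell with $s_n\le s$.

\begin{lem}\label{obs}
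$\displaystyle\Big\langle\int_0^{2S}\sum_{|i-y|\le20S}D_i^{\rm obs}(s)\,ds\Big\rangle\le C'(S^2/N+I)$.
\end{lem}
\begin{proof}
Restrict the base points to a translate of $S\mathbb Z^2$. This gives at most $C'N^2/S^2$ cells, with bounded overlap. Condition at each time on all the variables revealed so far in all these cells.

Between observation times, the conditional law solves the forward equation, by the Markov property. So it satisfies \eqref{Hdot}. At an observation time its mean entropy increases by at most the conditional Shannon entropy of the new variables. These increases add up to at most $C'IN^2/S^2$. By Gronwall's lemma, the mean time integral of its Dirichlet form is at most $C'(N+IN^2/S^2)$.

Since $D_i$ is convex in the law, forgetting the variables of the other cells can only decrease its mean. Average over the translates of the lattice.
\end{proof}

\subsection{Local equilibrium along random curves}

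A \emph{canonical measure} on $n$ consecutive sites is $\pi_0^{\otimes n}$ conditioned on the value $v$ of the mean of the $u_i$. It is exchangeable, and
\begin{equation}\label{ens}
\E u_i=v,\qquad \E g_i=\nabla F(v)+O(n^{-1/2}).
\end{equation}
Indeed, the derivative of $\E g_1$ in $v$ is $\E D^2h-n\,\mathrm{Cov}(n^{-1}\sum g_i)$, which is bounded by the Poincar\'e inequality. Averaging this Lipschitz function under $\pi_{\nabla F(v)}^{\otimes n}$ gives \eqref{ens}.

\begin{lem}\label{block}
Let $\eps$ be any small number, and let $A\ge0$ depend on $n$ consecutive sites. Suppose that its Lipschitz constant and all its canonical means are at most $\eps^{5/3}$. Then, under any law,
\[
\E(A^2-\eps^2)_+\le Cn^2\sum_{\rm block}D_i+e^{-1/\eps}.
\]
\end{lem}
\begin{proof}
Under a canonical measure, concentration gives $\log\E\exp(A^2-\eps^2)_+\le e^{-1/\eps}$. Condition the given law on the block sum and on the exterior. By the LSI and the discrete Poincar\'e inequality, its mean entropy relative to the canonical measure is at most $Cn^2\sum D_i$. Apply the entropy inequality.
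\end{proof}

Let $k_{\ell,i}$ be the convolution of $k_\ell$ with $(1-|x-i|)_+$, and put $j^\ell=\sum_ik_{\ell,i}j_i$. Away from the boundary, the conservation laws provide a potential $\Pi$ with
\[
\partial_x\Pi=u^\ell,\qquad d\Pi=j^\ell dt+\sqrt{2\sigma}\sum_ik_{\ell,i}\,d\mathbf w_i .
\]
Put $\bar g_i=\ell_0^{-1}\sum_{i-\ell_0<n\le i}g_n$ and $\check u_i=\nabla G(\bar g_i)$. Define the local defect
\begin{align*}
\Delta(x)=\sup\big\{&|u^\ell(x')-u^\ell(x'')|+|\check u(x')-u^\ell(x'')|\\
&+|j^\ell(x')-\sJ\nabla F(u^\ell(x''))|+\ell|\partial_xj^\ell(x')|\big\},
\end{align*}
where $x',x''$ lie within $5\ell$ of $\lceil x\rceil$. Along an adapted Lipschitz curve $X$,
\begin{equation}\label{ito}
d\Pi(s,X(s))=\big[\sJ\nabla F(u^\ell)+\dot Xu^\ell+O(\Delta)\big]ds+d\mathcal M,
\end{equation}
where the martingale $\mathcal M$ has quadratic variation at most $C's$.

The Lipschitz constant of $\Delta$ is at most $C'\eps^2$. Its canonical means are at most $C'\eps^2\sqrt{\log\ell}$. To see this, use \eqref{ens}, bound the suprema of the smooth fields by integrating their derivatives, and use concentration and a union bound for $\check u$. So Lemma \ref{block} applies to $\Delta$. It applies in the same way to $|u^\ell-u^*|$, and, with $\eps=N^{-1/16}$, to averages on scale $N^{1/4}$. Since $\av{D_{\lceil y\rceil}}\le C'/N$ by \eqref{Hdot}, we get
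\begin{gather}
\av{\Delta^2+|u^\ell-u^*|^2}\le C'\eps^2,\label{bulk}\\
\av{|u^*(y+z)-u^*(y)|^2+|g^*-\nabla F(u^*)|^2}\le C'N^{-1/8}\qquad(|z|\le C'N^{1/4}).\label{base}
\end{gather}

Divide time in a cell into \emph{steps} of length $\ell$. A \emph{curve} is an adapted, $3$-Lipschitz function $X$ on $[0,2S]$ with $|X(0)-y|\le4K$. Along a curve, put
\[
\Delta_1(s)=\Delta(s,X(s))+|u^\ell(s,X(s))-u^\ell(s',X(s'))|,
\]
where $s'$ is the beginning of the current step. A \emph{cutoff} $\zeta$ is a function supported in $[0,2S]$ of the following kind. Either it vanishes, or it rises linearly to $1$ in the first step, stays equal to $1$, and falls linearly to $0$ in one later step. Its slope in each step must be known at the beginning of that step.

\begin{lem}\label{curves}
For any choice of one curve and one cutoff in each cell,
\[
\Big\langle\int_0^{2S}\Delta_1^2\,ds+\int|\zeta'|\int_{|x-y|\le10S}\Delta^2\,dx\,ds\Big\rangle\le C'\eps^2S .
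\]
\end{lem}
\begin{proof}
Observe $\zeta$, and observe $\lfloor X/\ell^4\rfloor$ at the multiples of $\ell^4$. The size is $I\le C'(\log S+S/\ell^4)\le C'S/\ell^4$. Given these observations, $\zeta'(s)$ is known and $X(s)$ lies in a known interval of length $7\ell^4$.

Bound $(\Delta(s,X)^2-\eps^2)_+$ by the sum of $(\Delta^2-\eps^2)_+$ over the sites of that interval. Apply Lemma \ref{block} to the conditional law, and then Lemma \ref{obs}. The terms containing $\Delta$ are then at most
\[
C'\big(\eps^2S+\ell^4e^{-1/\eps}S+\ell^3(S^2/N+I)\big)\le C'\eps^2S .
\]
Finally, integrate the equation for $u^\ell$ at the fixed point $X(s')$. This bounds the second term of $\Delta_1$ by $\Delta(s,X(s))$, plus the mean of $\Delta$ along the curve over the step, plus the modulus of a martingale of variance at most $C'\ell^{-2}$.
\end{proof}

\subsection{Entropy balance between random curves}

Let $H_{(i,j]}$ be the entropy of the marginal on $(i,j]$ relative to the product of $\pi_0$. Put
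\[
\epsilon_n=\ell_0^{-1}+\ell_0\sum_{|i-n|\le4\ell_0}D_i,\qquad
e_n=\eps\,\E(1+|\check u_n|^2)+\epsilon_n/\eps .
\]

\begin{lem}\label{marg}
Consider any solution of the forward equation, any small $\eps$, and an interval $(i,j]$ away from the boundary with $j-i\ge\ell_0/\eps$. Then:
\begin{enumerate}
\item adding an adjacent site $n$ changes $H_{(i,j]}$ by $\E F(\check u_n)+O(e_n)$;
\item $H_{(i,j]}=\sum_{n\in(i,j]}\big(\E F(\check u_n)+O(e_n)\big)$;
\item $\frac d{dt}H_{(i,j]}\le\E Q(\check u_j)-\E Q(\check u_i)+C'(e_i+e_j)$.
\end{enumerate}
\end{lem}
\begin{proof}
Integration by parts reads $\E\nabla_nA=\E[A(g_n-\mathbf s_n)]$. As in the block estimates of \cite{MO}, it gives $\E|\bar g_n-\bar g_j|^2\le C\epsilon_j$ for $|n-j|\le2\ell_0$. For the same $n$ we have $\E|\mathbf s_n-\mathbf s_j|^2\le C\epsilon_j$.

Let $\E'$ denote conditional expectation given the sites of $(i,j]$. Then $\E'\mathbf s_n=\E'g_n$ for $n>j$. Average this over $j<n\le j+\ell_0$. Since $\E'\bar g_j=\bar g_j$, we obtain
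\begin{equation}\label{score}
\E|\E'\mathbf s_n-\bar g_j|^2+\E|\E'g_{j+1}-\bar g_j|^2\le C\epsilon_j\qquad(|n-j|\le\ell_0).
\end{equation}
This only needs $j-i\ge\ell_0$, and it has a counterpart at the left end.

(1) Let $\pi$ be the conditional law of $u_{j+1}$ given $(i,j]$. The increment is the mean of
\[
H(\pi|\pi_0)=H(\pi|\pi_{\bar g_j})+\bar g_j\cdot\E'u_{j+1}-G(\bar g_j).
\]
By the one-site LSI and \eqref{score} for $(i,j+1]$, we have $\E H(\pi|\pi_{\bar g_j})\le C\epsilon_{j+1}$. This entropy also controls $|\E'u_{j+1}-\check u_j|^2$. Since $F(\check u_j)=\bar g_j\cdot\check u_j-G(\bar g_j)$, Young's inequality gives the claim. The left end is treated in the same way.

(2) By the LSI and \eqref{score}, the entropy of a block of $\ell_0$ sites is at most $C\sum(1+\E|\check u_n|^2+\epsilon_n)$, summed over the block. Among $\lfloor1/\eps\rfloor$ disjoint blocks, choose the one where this sum is smallest. Then add the other sites by (1).

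(3) Let $\phi$ be the logarithm of the marginal density, so that $\nabla_n\phi=\E'\mathbf s_n$ for $n\in(i,j]$. The derivative of $H_{(i,j]}$ is the mean of the generator applied to $\phi$. The interior baths contribute nonpositive terms. The Hamiltonian flow without the two exterior forces preserves the product of $\pi_0$, and contributes zero. What remains at the right end is
\[
\E\big[g^r_{j+1}\partial_{p_j}\phi+\sigma(g_{j+1}-\nabla_j\phi)\cdot\nabla_j\phi\big].
\]
By \eqref{score} this is at most $\E[\bar g_j^r\bar g_j^p]+C'e_j=\E Q(\check u_j)+C'e_j$. At the left end the Hamiltonian term is $-\E[g_i^p\partial_{r_{i+1}}\phi]$, and the same argument applies.
\end{proof}

For two curves $X^-<X^+$ and a cutoff, define
\begin{align*}
\cP&=-\int\zeta'\int_{X^-}^{X^+}F(u^\ell)\,dx\,ds-\int\zeta\big[Q(u^\ell)+\dot XF(u^\ell)\big]_{X^-}^{X^+}ds,\\
\cN&=\int|\zeta'|\int_{X^-}^{X^+}|u^\ell|^2\,dx\,ds+\sum_\pm\int\zeta|u^\ell(s,X^\pm)|^2ds .
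\end{align*}
Thus $\cP$ is the integral of $\zeta(\partial_sF-\partial_xQ)$ between the curves.

\begin{prop}\label{second}
Suppose that $X^+-X^-\ge K$ on the support of $\zeta$, and that one curve is deterministic. Suppose that the other starts at an integer and has in each step a constant velocity in $\eps\mathbb Z\cup\{\pm3\}$, known at the beginning of the step. Then there is a constant $C_*$, of type $C'$, such that
\[
\av{\cP-C_*\eps\cN}\le C'\eps S .
\]
\end{prop}
\begin{proof}
Observe the starting point, the velocities and $\zeta$. The size is $I\le C'(S/\ell)\log(1/\eps)$. Let $H(s)$ be the entropy on $(X^-,X^+]$ of the conditional law, interpolated bilinearly between integer endpoints.

The function $\zeta H$ vanishes at $0$ and $2S$. Its mean jumps at observation times add up to at most $I$. Between these times, the curves and the cutoff are deterministic under the conditional law. So Lemma \ref{marg} estimates $H$ and its derivative. This bounds the mean of $\cP$, with $\check u$ in place of $u^\ell$, by $I$ plus the errors $e_n$.

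The replacement of $\check u$ by $u^\ell$ in $F$ and $Q$ costs $C\eps(1+|u^\ell|^2)+C\Delta^2/\eps$. By Lemmas \ref{obs} and \ref{curves}, and since $|\zeta'|\le1/\ell$, the total error is at most
\[
C_*\eps\av\cN+C'\eps S+C'\eps^{-1}\ell_0(S^2/N+I)\le C_*\eps\av\cN+C'\eps S.\qedhere
\]
\end{proof}

\section{The Hydrodynamic Limit}

\subsection{Oscillations at a given scale}

The constant $B$ will be chosen large, depending only on $W$. We take
\[
L=B^{30/\eta},\qquad\kappa\le\kappa_0=L^{-2},\qquad
\Phi(s)=\int_0^{s^2}(e\wedge B^2)^4de\asymp s^2(s\wedge B)^8 .
\]
The function $\Phi$ is superadditive on $\R_+$ and convex in $s^2$. It satisfies
\begin{equation}\label{Phi}
\Phi(\lambda s)\le(\lambda^2\vee\lambda^{10})\Phi(s),\qquad(s\wedge B)^8s'^2\le C(\Phi(s)+\Phi(s')).
\end{equation}
Define
\[
Z(K)=\sup_{|z|\le K}\av{\Phi(|u^*(t,y+z)-u^*(t,y)|)},\qquad\cZ=\sup_{K\ge1}(N/K)^\eta Z(K).
\]
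By Lemma \ref{energy}, $Z\le C'$, so $\cZ$ is finite. Our goal is $\cZ\le C'$. We write
\[
A\lesssim\epsilon\quad\text{for}\quad A\le(C\epsilon\cZ+C')/M .
\]
A shift of the base point by $O(S)$ changes $\varphi$ by at most $C'K/N$. For quantities of quadratic growth, the resulting error is absorbed in this notation. By \eqref{bulk}, so is the replacement of $u^*$ by $u^\ell$.

Until Section \ref{weak}, $u=(a,b)$ stands for $u^\ell$, and an omitted time means $s=0$. Let $\bar u_-$, $\bar u_+$ and $\bar u$ be the means of $u$ on $[y-K,y]$, $[y,y+K]$ and $[y-K,y+K]$. Put $d=\bar a_+-\bar a_-$ and $\tilde u=u*k_{K/L}$. We use the amplitudes
\begin{align*}
\delta^2&=\frac1K\int_{|x-y|\le K}|u-\bar u|^2,\qquad\delta_*^2=\frac1K\int_{|x-y|\le2K}|u-\bar u|^2,\\
\cA^2&=\sup_{|x_0-y|\le10S}\frac1K\int_{|x-x_0|\le K}|u-\bar u|^2,\\
\cB^2&=\frac1K\int_{|x-y+S|\le2K}|u(S,x)-\bar u|^2+\frac1{\ell K}\int_0^\ell\!\!\int_{|x-y|\le5K}|u(s,x)-\bar u|^2\\
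&\quad+\frac1{S^2}\int_0^{2S}\!\!\int_{|x-y|\le3S}|u(s,x)-\bar u|^2+\sum_{x\in\{y,\,y\pm K,\,y-2S\}}|\tilde u(x)-\bar u|^2,\\
\cE^2&=\frac1{S^2}\int_0^{2S}\!\!\int_{|x-y|\le3S}\big(|a(s,x)-\tilde a(x+s)|^2+|b(s,x)-\tilde b(x-s)|^2\big),\\
\cW^2&=B\cE^2+\kappa^2B^2L^3\cA^2 .
\end{align*}
Note that $|d|\le2\delta\le2\cA$. On $|x-y|\le9S$ we have $|\tilde u-\bar u|\le C\sqrt L\cA$ and $|\tilde u'|\le CL^{3/2}\cA/K$.

\begin{lem}\label{sizes}
$\av{\Phi(\delta_*)}\lesssim1$, $\av{\Phi(\cA)}\lesssim B^{1+\eta}$, $\av{\Phi(\cB)}\lesssim B^\eta$ and $\av{\Phi(\cW)}\lesssim B^{-25}$.
\end{lem}
\begin{proof}
By the definition of $\cZ$, spatial increments over a distance at most $nK$ have $\av\Phi\lesssim n^\eta$. The conservation law gives
\[
(\partial_s-\partial_x)(a*k_{K/L})=k_{K/L}'*\big(F_a(u)-a+O(\Delta)\big)+\text{noise}.
\]
The function $F_a-a$ is $C\kappa$-Lipschitz. So the main term is at most $C\kappa L/K$ times an average of increments of $u$ over distances at most $K/L$. Integrate along a line of velocity $-1$ for a time $s\le2S$, and use $\kappa BL\le1$, Jensen's inequality and \eqref{bulk}. The noise has variance at most $C'K^{-2}$. We obtain
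\[
\av{\Phi(|a(s,y)-\tilde a(y+s)|)}\lesssim L^{-\eta},
\]
and likewise for $b$. Hence $\av{\Phi(\cE)}\lesssim B^{-30}$, and
\begin{equation}\label{incr}
\av{\Phi(|u(s,y+z)-u(0,y)|)}\lesssim B^\eta\qquad(0\le s\le2S,\ |z|\le20S).
\end{equation}
The claims follow from Jensen's inequality and \eqref{Phi}. For $\cA$, first bound the supremum by a sum over $O(B)$ intervals.
\end{proof}

\subsection{The depth of a compression wave}

In the coordinates $(a,b)$, the matrix $\sJ D^2F(v)$ has an eigenvalue $\cc(v)=1+O(\kappa)$, with left eigenvector $(1,\gamma(v))$. Here
\[
\cc=F_{aa}-\gamma F_{ab},\qquad(1+\gamma^2)F_{ab}=\gamma(F_{aa}+F_{bb}),
\]
so $|\gamma|+|\nabla\gamma|\le C\kappa\mu(a)\mu(b)$. For a \emph{level} $\xi\in\R$, solve
\[
\partial_b\Xi(\xi,b)=-\gamma(\Xi,b),\qquad\Xi(\xi,0)=\xi .
\]
Then $|\Xi-\xi|\le C\kappa\mu(\xi)$ and $\frac12\le\partial_\xi\Xi\le2$.

At a base point, abbreviate $\Xi=\Xi(\xi,\bar b)$, $v=(\Xi,\bar b)$, $\gamma=\gamma(v)$ and $\cc=\cc(v)$. Put $\hat a=a-\Xi$, $\hat b=b-\bar b$ and $w=\hat a+\gamma\hat b$. The function
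\[
\Psi(s,x)=(1,\gamma)\cdot\big[\Pi(s,x)-xv-s\sJ\nabla F(v)\big]
\]
satisfies $\partial_x\Psi=w$. The \emph{depth} is
\[
m(t,y,\xi)=\frac1K\Big[\min_\pm\Psi(0,y\pm K)-\min_{|x-y|\le K}\Psi(0,x)\Big]\ge0 .
\]
The number $Km$ is at most the integral of $w_+$ over the window, and also at most that of $w_-$. The mean of $w$ is $\bar a-\Xi$. Hence
\begin{equation}\label{mbound}
m\le C\min\big(\delta,\ \delta^2/|\Xi-\bar a|\big).
\end{equation}
If $m>0$, then $w$ has negative mean to the left of the minimum point and positive mean to its right. So $m=0$ unless $|\xi|\le\xi_*$, where $\xi_*=C(1+\sum_\pm\mathsf Mu(y\pm K))$ and $\mathsf M$ is the Hardy--Littlewood maximal operator. We have $\av{\xi_*^2}\le C'$.

The window is transported along
\[
Y(s)=y-\int_0^s\tilde\cc(y-2s')\,ds',\qquad\tilde\cc(x)=\cc\big(\Xi(\xi,\tilde b(x)),\tilde b(x)\big).
\]
Then $|Y(s)-y+s|\le C\kappa S$ and $\partial_yY(s)=1-\frac12[\tilde\cc(y)-\tilde\cc(y-2s)]$. In particular $\mathsf j=\partial_yY(S)$ is known at $s=0$, and
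\begin{equation}\label{jac}
|\mathsf j-1|\le C\kappa\mu(\xi)(\cB\wedge1).
\end{equation}
Let $a_\pm=\tilde a(y\pm K)-\Xi$ and $\psi=\tilde b-\bar b$. On the sides of the window, the distance from free transport is
\[
\cT^2=\sum_\pm\frac1S\int_0^S\Big[(\hat a-a_\pm)^2+(\hat b-\psi(y\pm K-2s))^2\Big](s,Y\pm K)\,ds .
\]
The change of variables $y'\mapsto Y$ and the bound on $\tilde u'$ give, for every $\xi$,
\begin{equation}\label{Tav}
\frac1K\int_{|y'-y|\le K}\cT(t,y',\xi)^2dy'\le C\cW(t,y)^2 .
\end{equation}

Call $(t,y,\xi)$ \emph{tame} if $\cA\le B$ and $|\xi|+|\bar u|\le M$. This is known at $s=0$. Call it \emph{good} if
\[
d>0,\quad d\ge\delta/B,\quad|\Xi-\bar a|\le d/4,\quad|a_\pm|\ge d/16,\quad\cT\le d/100 .
\]
In the good case, taking $x=y$ in the definition of $m$ gives $m\ge d/4-|\gamma|\delta\ge d/8$. Put
\[
\cG=d^2\nu(|\xi|+d)\mathbf1_{\rm good},\qquad
\cU=\begin{cases}B^{-1/2}\cH^2+B^2(\cE^2+\cT^2)&\text{if tame},\\1+\cH+\cT^2&\text{otherwise},\end{cases}
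\]
where $\cH=\cA+\cB+|\Xi-\bar a|$. Finally, define the weights
\[
\chi(m)=\int_0^m(s\wedge B)^7ds,\qquad\omega(\xi)=((1+|\xi|)\wedge M)^2 .
\]

\subsection{Growth of the depth}

\begin{prop}\label{step}
Let $m'=m(t+S,Y(S),\xi)$. Then
\[
m'-m\ge\kappa B\big(c\,\cG-C\mu(\xi)\cU\big)-\cR,
\]
where $\cR$ is a signed error with $\av{\int\omega\,\mathsf j\,\chi'(m)\cR\,d\xi}\le C'/M$.
\end{prop}

\begin{proof}
Write $\mu=\mu(\xi)$, $\hat F_a=F_a(u)-F_a(v)$ and $\hat F_b=F_b(u)-F_b(v)$. Up to the errors in \eqref{ito}, the derivative of $\Psi$ along a curve is
\[
\dot\Psi=R(u)+(\cc+\dot X)w,\qquad R=\hat F_a-\gamma\hat F_b-\cc w .
\]
Both $R$ and $\nabla R$ vanish at $v$. Taylor expansion in $a$ gives
\[
R=\sg(\hat b)+\sh(\hat b)\hat a+\cC,\qquad\sg(0)=\sg'(0)=\sh(0)=0,\quad|\sg''|+|\sh'|\le C\kappa\mu .
\]
Since $R_{aa}\ge c\kappa\nu(a)$, the remainder $\cC$ is nonnegative. In the good case, Chebyshev's inequality shows that $|\hat a|\ge d/32$ for half of the time on each side. Therefore
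\begin{equation}\label{gain}
\int_0^S\cC(s,Y\pm K)\,ds\ge c\kappa S\cG .
\end{equation}

Put $\phi=F_a(a,b)-F_a(\Xi,b)$, $e=\int_\Xi^a\phi\,da$ and $V_0=\phi^2/(2e)$. This is the speed at which the energy of the $a$-mode travels. It is a weighted mean of $F_{aa}(\cdot,b)$ between $\Xi$ and $a$. Moreover
\begin{equation}\label{coerc}
\cD:=V_0\hat a-\phi=\frac{\phi}{2e}\int_\Xi^a(a-a')(a'-\Xi)F_{aaa}(a',b)\,da'\ge c\kappa\nu(\xi)(\hat a^2\wedge1).
\end{equation}

Steps 1--5 concern the tame case. There we call a term $A$ \emph{negligible} if $\av{|A|\mathbf1_{\rm tame}}\le C'M^{14}\eps K$, uniformly in $\xi$. Since $\int_{|\xi|\le M}\omega\le2M^3$, the term $A/K$ can then be put in $\cR$. By Lemma \ref{curves} and Doob's inequality, the errors in \eqref{ito} are negligible uniformly in time, even after multiplication by $M$.

\medskip\noindent\emph{Step 1: the sides of the window.}
Let $\psi_0=\psi(y-2s)$ and $\psi_\pm=\psi(y\pm K-2s)$. From the formula for $\cc$ and the bound on $\nabla\gamma$,
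\[
\tilde\cc(y-2s)-\cc=\sh(\psi_0)+O(\kappa^2\mu|\psi_0|).
\]
So along $Y\pm K$,
\[
\dot\Psi=\cC+\sg(\psi_\pm)+[\sh(\psi_\pm)-\sh(\psi_0)]a_\pm
\]
up to an error whose $L^1(0,S)$ norm is at most $C\kappa\mu S(\cT^2+\cT\cH+\kappa\cH^2)$.

The functions $\psi_\pm$ are time translates of $\psi_0$ by $K/2$. In a time integral, replacing $\psi_\pm$ by $\psi_0$ therefore costs at most $C\kappa\mu K\cH^2$. Put $\Theta(s)=\int_0^s\sg(\psi_0)$. Up to negligible terms, for all $s\le S$,
\begin{equation}\label{sides}
\Psi(s,Y\pm K)-\Psi(0,y\pm K)\ge\Theta(s)+\int_0^s\cC-C\kappa\mu S\cU .
\end{equation}

\medskip\noindent\emph{Step 2: a pointwise inequality.}
From now on $\psi$ is evaluated at $x-s$. Define
\[
E=F(u)-F(v)-\nabla F(v)\cdot(u-v)-\psi\hat b+\tfrac12\psi^2,\qquad
\sQ=\tfrac12\hat F_a^2-\tfrac12(\hat F_b-\psi)^2,
\]
and the speed
\[
V(u)=\begin{cases}V_0-\gamma F_{ab}(v)\mathbf1_{|\hat a|\le1}&\text{if }|u|<M^7,\\3&\text{if }|u|\ge M^7.\end{cases}
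\]
Suppose first that $|u|<M^7$ and $\dot X=-V$. Then
\begin{align*}
\dot\Psi&=\sg(\hat b)-\cD-\gamma\big[F_b(a,b)-F_b(\Xi,b)-F_{ab}(v)\hat a\mathbf1_{|\hat a|\le1}\big]+(\cc-V)\gamma\hat b\\
&\le\sg(\hat b)-\cD+C\kappa^2\mu(\hat a^2\wedge1+\hat b^2).
\end{align*}
Let $\phi_0=F_a(\Xi,b)-F_a(v)=O(\kappa(|\hat b|\wedge1))$. We have
\begin{gather*}
E=e+\phi_0\hat a+\tfrac12(\hat b-\psi)^2+O(\kappa\hat b^2),\qquad
\hat F_b=\hat b+O\big(\kappa(|\hat b|+|\hat a|\wedge1)\big),\\
\tfrac12\hat F_a^2-V_0(e+\phi_0\hat a)=-\phi_0\cD+\tfrac12\phi_0^2 .
\end{gather*}
The last identity is the reason for the choice of $V_0$. It follows that
\[
\sQ-VE\le-(\hat b-\psi)^2+C\kappa(\cD+\hat a^2\wedge1+\hat b^2+\psi^2).
\]
Also $\sg(\hat b)\le\sg(\psi)+C\kappa\mu[B^{-1/2}\psi^2+B^{1/2}(\hat b-\psi)^2]$.

Choose $\alpha=C_1\kappa\mu B^{1/2}$ and then $\mathsf f(\psi)=\sg(\psi)+C_2\kappa\mu B^{-1/2}\psi^2$, with large constants $C_1,C_2$ of type $C$. Use \eqref{coerc}, $\mu\le\nu$ and the smallness of $\kappa B$. For $\dot X=-V$ we obtain
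\begin{equation}\label{point}
\dot\Psi+\alpha(\sQ-VE)\le\tfrac12(1+V)\,\mathsf f(\psi)-c\alpha|u|^2\mathbf1_{|u|\ge M^7}.
\end{equation}
This also holds for $|u|\ge M^7$. Indeed, $|v|\le CM$ and $|\psi|\le C'$, so $\sQ-3E\le-|u|^2/2$. This term dominates $\dot\Psi\le C|u|$, because $\alpha M^7\ge c\kappa M$ is large.

\medskip\noindent\emph{Step 3: a curve issued from the minimum.}
Start $X$ at an integer inside the window, within distance $1$ of the leftmost minimum point of $\Psi(0,\cdot)$. In each step give it the velocity $-V(u)$, with $u$ evaluated on the curve at the beginning of the step. If $V\ne3$, round the velocity to $\eps\mathbb Z$. Call the steps with $V=3$ \emph{fast}.

Let $s^*$ be the first time at which $X$ meets $Y\pm K$, or $S$ if it does not meet them earlier. Let $s_f$ be the time spent in fast steps before $s^*$. Let $\zeta$ be the cutoff that starts to fall at the first multiple of $\ell$ not smaller than $s^*\vee\ell$.

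Along $X$ put $\mathsf F=\sQ+\dot XE+C_*\eps|u|^2$. The state on the curve is within $\Delta_1$ of the state that determined the velocity. So \eqref{point} gives
\[
\dot\Psi+\alpha\mathsf F\le\tfrac12(1-\dot X)\mathsf f(\psi)-M\mathbf1_{\rm fast}+C'M^{14}(\eps+\Delta_1+\Delta_1^2).
\]
In fast steps we have absorbed $\alpha|u|\Delta_1$ and $\alpha\eps|u|^2$ into the negative term of \eqref{point}.

Multiply by $\zeta$ and integrate up to $s^*$. The difference between $\zeta$ and $\mathbf1_{[0,s^*]}$ is harmless. After $s^*$ we use $\mathsf F\le C'M^{14}(1+\Delta_1^2)$. In the first step we use $\dot\Psi\le C(M+|u(0,X(0))|+\Delta_1)$. The supremum of $|u(0,\cdot)|$ on the window has average at most $C'\sqrt K$. Hence these terms are negligible, and so is the rounding of the starting point.

The factor $1-\dot X$ is the Jacobian of the change of variables $s\mapsto s-X(s)$. Since $|X(s)-y+s|\le2K$ up to $s^*$,
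\[
\int_0^{s^*}\tfrac12(1-\dot X)\mathsf f(\psi)\,ds\le\Theta(s^*)+C\kappa\mu SB^{-1/2}\cA^2 .
\]
Up to negligible terms, we have shown that
\begin{equation}\label{marker}
\Psi(s^*,X)-\min\Psi(0,\cdot)\le\Theta(s^*)-Ms_f+C\kappa\mu S\cU-\alpha\int\zeta\mathsf F\,ds .
\end{equation}

\medskip\noindent\emph{Step 4: the entropy flux through the curve.}
Take $X^+=X$ and $X^-(s)=y-z-s$, with $z\in[3K,4K]$. On the support of $\zeta$, the width of the region lies between $K$ and $6K$. For $\vartheta=\nabla F(v)+(0,\psi)$ we have the identity
\[
\partial_s(E-F)-\partial_x(\sQ-Q)=\psi'(\hat b-\hat F_b)-\vartheta\cdot\big(\partial_su-\partial_x\sJ\nabla F(u)\big).
\]
Integrate it against $\zeta$ between the curves, and integrate the last term by parts in $x$. It yields the errors of \eqref{ito} on $X^\pm$ multiplied by $|\vartheta|\le CM$, and the same errors in the interior multiplied by $|\psi'|\le C'/K$. All of these are negligible. Thus, up to negligible terms,
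\begin{align*}
-\int\zeta\mathsf F={}&\cP-C_*\eps\cN+\iint\zeta\psi'(\hat b-\hat F_b)+\iint\big(\zeta'E+C_*\eps|\zeta'||u|^2\big)\\
&+\int\zeta\big(E-\sQ+C_*\eps|u|^2\big)(s,X^-)\,ds .
\end{align*}
We bound the three integrals using $|u|^2\le2|u-v|^2+CM^2$, and again omit negligible terms.
\begin{itemize}
\item The first is at most $C\kappa L^{3/2}BS\cH^2$, since $|\hat b-\hat F_b|\le C\kappa|u-v|$.
\item The second is at most $CK\cH^2$. In the rising step use the definition of $\cB$. In the falling step use $E\ge\frac14|u-v|^2-C\psi^2$.
\item In the third, $E-\sQ\le(\hat b-\psi)^2+C\kappa(|u-v|^2+\psi^2)$. Its average over $z$ is at most $CBS(\cE^2+\kappa\cH^2)$.
\end{itemize}
Since $\kappa L^{3/2}B^2\le1$, the last term of \eqref{marker} is at most $C\kappa\mu S\cU$ plus the $z$-average of $\alpha(\cP-C_*\eps\cN)$.

This signed term, divided by $K$, can be put in $\cR$. Indeed, the weight $\mathsf j\chi'(m)\mathbf1_{\rm tame}$ is bounded and known at $s=0$. Write it as an integral of the indicators of its upper level sets. For fixed $\xi$ and $z$, apply Proposition \ref{second} to $\zeta$ multiplied by each indicator.

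\medskip\noindent\emph{Step 5: comparison.}
Let $\mathcal X$ be the sum of the error terms in \eqref{sides} and \eqref{marker}, so that $\mathcal X\le C\kappa\mu S\cU+K\cR$. Let $m''$ be the depth of $\Psi(S,\cdot)$ in the window centred at $Y(S)$.

If $X$ stays inside the window, subtract \eqref{marker} from \eqref{sides} and use \eqref{gain}. This gives
\begin{equation}\label{compare}
Km''\ge Km+c\kappa S\cG-\mathcal X .
\end{equation}
If $X$ meets a side, the same subtraction at $s^*$ gives $0\ge Km+Ms_f-\mathcal X$. As $m''\ge0$, this implies \eqref{compare} once we know that $Ms_f\ge c\kappa S\cG$.

To check this, consider the good case. There $m\ge\delta/(8B)$ and $\int w^2\le CK\delta^2$ on the window. So the minimum point is at distance at least $cK/B^2$ from both sides. Outside fast steps, $|\dot X-\dot Y|\le C\kappa$. Since $\kappa B^3$ is small, meeting a side forces $s_f\ge cK/B^2$. This suffices, because $\cG\le4B^2$ and $M$ is large.

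Finally, $m'$ is computed with a new mean $\bar b'$, hence with a new variable $w'$. The equation for $\Xi$ cancels the linear term in $w'-w$, leaving
\[
|w'-w|\le C\kappa\mu|\bar b'-\bar b|\big(|\bar b'-\bar b|+|b-\bar b'|\big).
\]
Thus $|m'-m''|\le C\kappa\mu\cB^2$, which completes the tame case.

\medskip\noindent\emph{Step 6: the remaining case.}
Use the potential $\Psi$ with $\gamma$ replaced by $0$. At the two end times, this changes the depths by at most $C\kappa\mu(1+\cH)$. Start $X$ at the minimum point and steer it with velocity $-V_0$, with no rounding and no fast steps.

Along $X$ we have $\dot\Psi\le C\kappa\mu+C\Delta_1$, because $\hat F_a-V_0\hat a=\phi_0-\cD$. Along the sides, $|\tilde\cc-F_{aa}(\Xi,b)|\le C\kappa\mu$. So there $\dot\Psi\ge\cC-C\kappa\mu(1+|\hat a|)$, where $\cC$ is now the Taylor remainder of $F_a$ and still satisfies \eqref{gain}. The time average of $|\hat a|$ on a side is at most $\cH+\cT$. The comparison of Step 5 applies, and in the good case $X$ cannot meet a side.

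The error $\cR$ consists of time averages of $\Delta_1$ on three curves and of martingale terms. For fixed $\theta\in[-1,1]$, the random level $\xi=\theta\xi_*$ is known at $s=0$. Lemma \ref{curves} therefore gives $\av{\cR(\theta\xi_*)^2}\le C'\eps^2$. The contribution of this case is at most
\[
C'M^2\int_{-1}^1\av{\xi_*|\cR(\theta\xi_*)|}d\theta\le C'M^2\eps.\qedhere
\]
\end{proof}

\subsection{Induction on scales}

\begin{lem}\label{comp}
$\av{\Phi(d_+)}\lesssim B^{-1/4}$.
\end{lem}
\begin{proof}
Change variables $(t,y)\mapsto(t+S,Y(S))$, and use $\int\omega\chi(m)d\xi\le C'M^2\delta\xi_*$. This gives
\[
\Big\langle\int\omega\big(\mathsf j\chi(m')-\chi(m)\big)d\xi\Big\rangle\le C'M^2K/N .
\]
By convexity, $\chi(m')\ge\chi(m)+\chi'(m)(m'-m)$. By \eqref{mbound} and \eqref{jac}, $|\mathsf j-1|\chi(m)\le C\kappa B\mu\,\cU\chi'(m)$. So Proposition \ref{step} yields
\begin{equation}\label{lyap}
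\Big\langle\int\omega\chi'(m)\cG\,d\xi\Big\rangle\le C\Big\langle\int\omega\mu\chi'(m)\,\cU\,d\xi\Big\rangle+\frac{C'}M .
\end{equation}
The factor $\kappa B$ has cancelled.

\medskip\noindent\emph{The right side.} From \eqref{mbound},
\[
\int\omega\mu\chi'(m)\,d\xi\le C(\delta\wedge B)^8,\qquad\int\omega\mu\chi'(m)|\Xi-\bar a|^2d\xi\le C\delta^{10}.
\]
In the tame case $\delta\le\cA\le B$, and $\delta^8\cA^2\le B^{1/4}\delta^{10}+B^{-1}\cA^{10}$. By \eqref{Phi} and Lemma \ref{sizes}, the term $B^{-1/2}\cH^2$ contributes $\lesssim B^{-1/4}$.

For $|y'-y|\le K$, the bound \eqref{mbound} on $m(t,y',\xi)$ remains valid with $\delta_*$, $\Xi$ and $\bar a$ evaluated at $y$. Average over $y'$ and use \eqref{Tav}. The terms with $\cE^2$ and $\cT^2$ then contribute at most
\begin{equation}\label{Wterm}
CB^2\av{(\delta_*\wedge B)^8\cW^2}\le CB^{-1}\av{\Phi(\delta_*)+B^{15}\Phi(\cW)}\lesssim B^{-1}.
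\end{equation}

There remains the term $1+\cH$ of the non-tame case. If $\cA>B$, its integral in $\xi$ is at most $CB^6(\cA\vee\cB)^2\le CB^{-2}\Phi(\cA\vee\cB)$, by \eqref{mbound}. This contributes $\lesssim B^{\eta-1}$. If $|\xi|+|\bar u|>M$, insert the factor $(|\xi|+|\bar u|)/M$. Since $\int(1+\xi^2)\omega\mu\le C$, the energy estimate gives $C'/M$. Thus the right side of \eqref{lyap} is $\lesssim B^{-1/4}$.

\medskip\noindent\emph{The left side.} Evaluate $\delta_*$ and $\cW$ at $y$, and all other quantities at $y'$, where $|y'-y|\le K$. Then $\delta\le\delta_*$. If $d\le\delta_*/B$, we have $\Phi(d_+)\le B^{-2}\Phi(\delta_*)$.

Otherwise, let $\mathcal I$ be the set of levels with $|\Xi-\bar a|\le d/4$ and $|a_\pm|\ge d/16$. It has measure at least $d/8$, and it lies in an interval of length $C\delta_*$ that does not depend on $y'$.

If the good levels have measure less than $d/16$, then $\int_{\mathcal I}\cT^2\ge cd^3$. In this case
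\[
\Phi(d)\le CB\,\delta_*^{-1}(\delta_*\wedge B)^8\int_{\mathcal I}\cT^2d\xi .
\]
After averaging over $y'$, this is controlled by \eqref{Tav} and \eqref{Wterm}.

If the good levels have measure at least $d/16$, then half of them satisfy $|\xi|\ge d/64$. Put $A=1+|\bar a_+|+|\bar a_-|$. For these levels $\omega(\xi)\nu(|\xi|+d)\ge c(1\wedge M^2A^{-1-\eta})$. Hence
\[
\int\omega\chi'(m)\cG\,d\xi\ge c(d\wedge B)^7d^3\,(1\wedge M^2A^{-1-\eta}).
\]
This is at least $c\Phi(d)$ unless $d\le BA^{1+\eta}/M^2$. In that event $\Phi(d)\le C'A^{2+2\eta}/M^4$. Since $A^2\le C(1+K^{-1}\sum_i|u_i|^2)$, Lemma \ref{energy} gives $\av{A^{2+2\eta}}\le C'(N/K)^\eta=C'M$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twoblock}]
Let $n,n'\le B$ be integers. The sum $\sum_{i<n'}d(y+iK)$ telescopes to an averaged increment over the distance $n'K$. Also $\sum d_-\le\sum d_++|\sum d|$. By superadditivity and \eqref{Phi},
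\[
n'\av{\Phi(d_-)}\le Cn'^{10}\av{\Phi(d_+)}+CZ(n'K)+C'/M .
\]
The assumptions on $F$ and the estimates that we used from Section 3 are invariant under $a\leftrightarrow b$, $x\mapsto-x$. So the same bounds hold for $b$, and
\[
\av{\Phi(|\bar u_+-\bar u_-|)}\lesssim\epsilon:=n'^{10}B^{-1/4}+n'^{\,\eta-1}.
\]

The convolution of $u$ with $K^{-1}(1-|x|/K)_+$ has derivative $(\bar u_+-\bar u_-)/K$. Its difference from $u$ has $\av\Phi\lesssim1$. Therefore $Z(nK)\lesssim1+n^{10}\epsilon$, that is,
\[
\Big(\frac N{nK}\Big)^\eta Z(nK)\le Cn^{-\eta}(1+n^{10}\epsilon)\cZ+C',\qquad N^{1/4}\le K\le\varsigma N .
\]
Here $C$ depends only on $W$. Choose $n$, then $n'$, then $B$, so that the coefficient of $\cZ$ is at most $1/2$. This fixes $\kappa_0$.

For $K\le nN^{1/4}$, \eqref{base} gives $(N/K)^\eta Z(K)\le C'$. For $K\ge n\varsigma N$ the same follows from $Z\le C'$. Hence $\cZ\le\cZ/2+C'$, and $\cZ\le C'$.

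Now use \eqref{incr}, \eqref{bulk} and $s^2\le C(\Phi(s)^{1/5}+\Phi(s))$. Increments of $u^*$ in space and time of size at most $K$ have mean square at most $C'(K/N)^{\eta/5}$, for $N^{1/4}\le K\le\varsigma N$. Take $K/N=(|s|+|z|)\vee N^{-3/4}$, and $\varphi=1$ near $\Omega'$.
\end{proof}

\subsection{Convergence to weak solutions}\label{weak}

Assume \eqref{L2} first. Theorem \ref{twoblock}, the energy estimate and the Kolmogorov--Riesz criterion give tightness in $L^2_{\rm loc}(\Omega_T)$. The energy estimate also controls the $L^1$ norm near $\partial\Omega_T$, which gives tightness in $L^1(\Omega_T)$.

Let $\phi$ be a test function and $\phi_i=\phi(t/N,i/N)$. Then
\[
\sum_i\phi_i\cdot du_i=-\sum_{i=1}^{N-1}(\phi_{i+1}-\phi_i)\cdot dJ_i+\phi_N^p\bar\tau\,dt-\phi_1^p\,dJ_0^p .
\]
Divide by $N$ and integrate over $[0,NT]$. The martingales vanish in $L^2$. We have $|\phi_1^p|\le C'/N$, and $\E|g_i|\le C'\sqrt N$ at every site. So the last term vanishes in $L^1$. After one more summation by parts, so does the term containing $\sigma(g_{i+1}-g_i)$.

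In the remaining sums we may replace $u$ and $g$ by $u^*$ and $g^*$. By \eqref{base}, and the energy estimate near the boundary, we may then replace $g^*$ by $\nabla F(u^*)$. Thus $U_N$ satisfies the weak formulation up to an error that vanishes in probability. The weak formulation is continuous on $L^1$, because $\nabla F$ is Lipschitz. Using a countable dense family of test functions, we conclude that every limit point is concentrated on weak solutions.

Now assume only $H_N(0)\le C'N$. The event $\{f_0>e^{nN}\}$ has probability at most $C'/n$. Conditioned on its complement, the initial law satisfies \eqref{L2}. So tightness persists. Along a diagonal subsequence, any limit point $\mathfrak Q$ is the increasing limit, as $n\to\infty$, of the limits of the laws restricted to $\{f_0\le e^{nN}\}$. It is therefore concentrated on weak solutions. Finally, $\E^{\mathfrak Q}\|u\|_{L^2}^2<\infty$ by \eqref{Hdot}, the entropy inequality and Fatou's lemma.

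\section{Clausius Inequality}

In this section we use Lemma \ref{marg} for the unconditioned law, with $\eps=N^{-1/16}$ and $\ell_0=\lceil N^{1/4}\rceil$. By \eqref{Hdot} and Lemma \ref{block},
\[
\av{e_{\lceil y\rceil}+|\check u-u^*|^2}\longrightarrow0 .
\]

\begin{proof}[Proof of \eqref{localC}]
Assume \eqref{L2}. Let $0\le\zeta\in C_c^1(0,T)$, and let $\psi\in C_c^\infty(0,1)$ be a mollification of the indicator of an interval $[x_1,x_2]$. Apply part (3) of Lemma \ref{marg} to the translates of $(Nx_1,Nx_2]$, and average with the mollifier. Integrate against $\zeta(t/N)$ and use part (2). For $\varphi=\zeta\psi$ this gives
\[
\liminf_{N\to\infty}\E\iint\big(F(U_N)\partial_t\varphi-Q(U_N)\partial_x\varphi\big)\ge0 .
\]
The integral is continuous on $L^2_{\rm loc}$, and it is uniformly integrable by Lemma \ref{energy}. So we can pass to the limit.

Every nonnegative test function is a $C^1$ limit of sums of such products. Condition \eqref{L2} is removed by the increasing approximation of Section \ref{weak} and dominated convergence.
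\end{proof}

\begin{proof}[Proof of \eqref{globalC}]
We follow \cite{MO}. Let $H^0(t)$ be the entropy relative to $\pi_0^{\otimes N}$. The first inequality in \eqref{Hdot} implies
\[
\frac d{dt}\big(H^0-\bar\tau\,\E q_N\big)\le-N^{-1}\bar\tau'\,\E q_N .
\]
Integrate up to time $Nt$, divide by $N$, and average in $t$ against a nonnegative test function. The terms with $q_N/N$ converge to the work in \eqref{globalC}, by convergence in $L^1$ and the energy bound.

The entropy $H^0$ dominates that of any interior interval. Apply part (2) of Lemma \ref{marg} and Fatou's lemma, and let the interval exhaust $(0,1)$. This gives \eqref{globalC} and completes the proof of Theorem \ref{main}.
\end{proof}

\appendix
\section{Appendix}

\subsection{The free energy}

\begin{proof}[Proof of Proposition \ref{free}]
We work in the coordinates $(a,b)$. Since $|D^2h-I|\le C\kappa$, the Brascamp--Lieb and Cram\'er--Rao inequalities give $|D^2G-I|\le C\kappa$.

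Let $\pi_\theta^0$ be the product measure obtained by dropping $W_0$. Its mean has components $\theta_j+O(\kappa(1+|\theta_j|))$. Its centred density is at most $Ce^{-|u|^2/3}$. As $\kappa\to0$, this density tends to the standard Gaussian density $\mathsf n$, uniformly in $\theta$. Write
\[
G=G_1(\theta_1)+G_2(\theta_2)+\Gamma(\theta),\qquad e^\Gamma=1+\int(e^{-\kappa W_0}-1)\,d\pi_\theta^0 .
\]
Differentiation under the integral gives $|D^j\Gamma|\le C\kappa e^{-|\theta|^2/8}$ for $j\le3$. It also gives $\kappa^{-1}D^3\Gamma\to-D^3W_0*\mathsf n$, locally uniformly.

Let $P_2$ be the monic orthogonal polynomial of degree two for the law of $a$ under $\pi_\theta^0$. Then $\E P_2'=-G_1'''/G_1''$. By integration by parts and orthogonality, $\E P_2'=\kappa\E[U_1'P_2]$. Hence
\[
-G_1'''=\kappa G_1''\int U_1'''(s)\rho(s)\,ds,\qquad\rho(s)=\E[(a-s)_+P_2(a)].
\]
The kernel $\rho$ is nonnegative. Indeed, a convex function minus its affine interpolant at the two roots of $P_2$ has the sign of $P_2$. Also $\int\rho=\frac12\E P_2^2\le C$. As $\kappa\to0$, $\rho(\E a+\cdot)$ tends to the one-dimensional Gaussian density, locally uniformly and uniformly in $\theta$.

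Assumption \eqref{A} implies $U_1'''\ge c\nu$. Thus $c\kappa\nu(\theta_1)\le-G_1'''\le C\kappa$. Outside a large ball, whose radius does not depend on $\kappa$, this term dominates $D^3\Gamma$. Inside the ball,
\[
-\kappa^{-1}\partial_1^3G\ge W_{aaa}*\mathsf n-o(1)\ge c .
\]
So $-\partial_1^3G\ge c\kappa\nu(\theta_1)$ everywhere, and similarly in $\theta_2$. The mixed derivatives of $G$ are those of $\Gamma$.

At $u=\nabla G(\theta)$ we have $D^2F=(D^2G)^{-1}$ and $D^3F=-D^3G[D^2F,D^2F,D^2F]$. Also $1+|a|\asymp1+|\theta_1|$ and $1+|b|\asymp1+|\theta_2|$. Each term in a mixed derivative of $F$ contains a mixed derivative of $G$. Moreover
\[
F_{aaa}=-F_{aa}^3\,\partial_1^3G+O(\kappa^2e^{-|\theta|^2/8}).
\]
All the claims follow.
\end{proof}

\subsection{The large-amplitude modification}

\begin{proof}[Proof of Proposition \ref{example}]
Modify $P$ outside $[-R,R]$ so that $P'''$ lies between two positive constants on $\R$. Let $\vartheta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\vartheta_n(u)=\vartheta(n^{-1}\log|u|)$. Choose a smooth $U$ with $U(s)=s^3$ for $|s|\le e^{2n}$, with $U'''>0$ everywhere, and with $U'''=\nu$ near infinity. Set
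\[
W=\vartheta_nP(r)+(1-\vartheta_n)\big(U(a)+U(b)\big).
\]
For $1\le j\le3$, $|D^j\vartheta_n|$ is at most a constant times $n^{-1}|u|^{-j}$. So the terms of $W_{aaa}$ and $W_{bbb}$ that contain derivatives of $\vartheta_n$ are of order $1/n$. On the support of $\vartheta_n$, the other terms are bounded below by a positive constant that does not depend on $n$. Hence \eqref{A} holds for large $n$. The function $W$ is symmetric in $a$ and $b$, so it is even in $p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGRS} C. Bahadoran, H. Guiol, K. Ravishankar, E. Saada. Euler hydrodynamics of one-dimensional attractive particle systems. \emph{Ann. Probab.} 34 (2006).
\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BEO} N. Braxmeier-Even, S. Olla. Hydrodynamic limit for a Hamiltonian system with boundary conditions and conservative noise. \emph{Arch. Ration. Mech. Anal.} 213 (2014).
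\bibitem{Da} C. M. Dafermos. Continuous solutions for balance laws. \emph{Ric. Mat.} 55 (2006).
\bibitem{DOW} C. De Lellis, F. Otto, M. Westdickenberg. Minimal entropy conditions for Burgers equation. \emph{Quart. Appl. Math.} 62 (2004).
\bibitem{F90} J. Fritz. On the diffusive nature of entropy flow in infinite systems: remarks to a paper by Guo--Papanicolaou--Varadhan. \emph{Comm. Math. Phys.} 133 (1990).
\bibitem{F11} J. Fritz. Microscopic theory of isothermal elastodynamics. \emph{Arch. Ration. Mech. Anal.} 201 (2011).
\bibitem{FT} J. Fritz, B. T\'oth. Derivation of the Leroux system as the hydrodynamic limit of a two-component lattice gas. \emph{Comm. Math. Phys.} 249 (2004).
\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou, S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118 (1988).
\bibitem{KV} M.-J. Kang, A. Vasseur. Criteria on contractions for entropic discontinuities of systems of conservation laws. \emph{Arch. Ration. Mech. Anal.} 222 (2016).
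\bibitem{LV} N. Leger, A. Vasseur. Relative entropy and the stability of shocks and contact discontinuities for systems of conservation laws with non-BV perturbations. \emph{Arch. Ration. Mech. Anal.} 201 (2011).
\bibitem{MO18} S. Marchesani, S. Olla. Hydrodynamic limit for an anharmonic chain under boundary tension. \emph{Nonlinearity} 31 (2018).
\bibitem{MO} S. Marchesani, S. Olla. Hydrodynamic limits and Clausius inequality for isothermal non-linear elastodynamics with boundary tension. arXiv:1911.13167.
\bibitem{OVY} S. Olla, S. R. S. Varadhan, H.-T. Yau. Hydrodynamical limit for a Hamiltonian system with weak noise. \emph{Comm. Math. Phys.} 155 (1993).
\bibitem{Re} F. Rezakhanlou. Hydrodynamic limit for attractive particle systems on $\mathbb Z^d$. \emph{Comm. Math. Phys.} 140 (1991).
\end{thebibliography}
\end{document}
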